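\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\LCH}{\operatorname{LCH}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\tb}{\operatorname{tb}}

\begin{document}

\title{Whitehead doubles with irreversible Legendrian contact homology}
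\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Legendrian contact homology can detect the orientation of a Legendrian knot in $(\R^3,\xi_{\rm st})$ when the classical invariants cannot. In infinitely many knot types we construct a Legendrian knot $\La$ with the same oriented knot type, Thurston--Bennequin number and rotation number as its reverse $-\La$, such that the contact homologies of $\La$ and $-\La$ over $\F_2[t^{\pm1}]$ admit no graded algebra homomorphism in either direction. Hence their DGAs over $\Z[t^{\pm1}]$ are inequivalent, and no Lagrangian self-concordance of $\La$ reverses its orientation. The proof represents the DGA of a Whitehead double in a graded Toeplitz algebra, where the orientation becomes the sign of a Fredholm index.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

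This article shows that the Legendrian contact DGA can tell a Legendrian knot $\La\subset(\R^3,\xi_{\rm st})$ from its orientation reverse $-\La$, even if the two have the same classical invariants. To our knowledge, it was not previously known whether this is possible. The examples are twisted Whitehead doubles of a large class of companions, the simplest companion being the left-handed trefoil. The two orientations are separated by a system of two equations, which has a solution in the contact homology of $\La$ and none in that of $-\La$.

The main technical step turns an ungraded augmentation of the companion into a sequence of graded representations of the DGA of the double. These take values in an algebra of infinite matrices, in which an element can be invertible on one side only. Such elements are necessary: in a ring without them, our equations cannot see the orientation.

\subsection{Context}
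The DGA of Chekanov \cite{Che} and Eliashberg \cite{El} was first defined over $\F_2$, and in that form it is an invariant of unoriented knots. Etnyre, Ng and Sabloff \cite{ENS} lifted it to a DGA over $\Z[H_1(\La)]$. An orientation of $\La$ identifies this ring with $\Z[t^{\pm1}]$, and reversing the orientation replaces $t$ by $t^{-1}$. If $\rot(\La)\neq0$, then the degree of $t$ records the orientation, but so does the rotation number. Thus the question is the following. \emph{If $\La$ and $-\La$ have the same classical invariants, must their DGAs be equivalent over $\Z[t^{\pm1}]$?}

Extracting nonclassical information from the lifted coefficients has been difficult in dimension three. Etnyre's survey \cite{Et} already recorded that the lift was not known to be stronger than the original invariant, whereas in higher dimensions integer coefficients were soon shown to be effective \cite{EES}. Orientation reversal is a particularly demanding test, for two reasons.

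(i) The DGAs of $\La$ and $-\La$ are isomorphic as differential graded rings, by the map that inverts $t$. So no property of the underlying ring, such as vanishing of its homology or existence of a representation of given dimension, can separate them.

(ii) By a theorem of Leverson \cite{Le}, every graded augmentation to a field sends $t$ to $-1$. The two DGAs coincide after this substitution, and therefore so do their augmentation varieties and linearized homologies.

Legendrian knots that differ from their reverses for nonclassical reasons are known to exist, by knot Floer homology \cite{OST,NOT} and by convex surface theory \cite{ENV}. In particular, Etnyre and V\'ertesi \cite{EV} classified Legendrian Whitehead doubles of a class of companions that includes the negative torus knots. What is new here is that contact homology detects the phenomenon. The argument needs no classification result for the companion.

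The closest predecessor of our method is Ng's proof \cite{Ng} that the DGA can distinguish a knot from its Legendrian mirror, which uses one-sided inverses of prescribed degree. That argument takes place over $\F_2$ and is insensitive to orientations. Infinite-dimensional representations were used by Shonkwiler--Vela-Vick \cite{SV} and Sivek \cite{Si2} to prove that contact homology is nonzero. The principle that the DGA of a satellite is governed by matrix-valued representations of the DGA of its companion is due to Ng and Rutherford \cite{NR}.

\subsection{Main Results}
For an oriented Legendrian knot $\La$ with $\rot(\La)=0$, let $(\A_\La,\dd)$ be its $\Z$-graded DGA over $\F_2[t^{\pm1}]$, with $t$ central of degree $0$. We write $\LCH(\La)$ for the homology of $\A_\La$, a graded $\F_2[t^{\pm1}]$-algebra. All algebras and homomorphisms are unital.

Call a Legendrian knot $C$ an \emph{admissible companion} if $\rot(C)\neq0$ and $C$ has an ungraded augmentation. The latter is an algebra map $\e$ from Chekanov's DGA of $C$ to $\F_2$ with $\e\circ\dd=0$, with no condition on degrees. Example~\ref{ex:companions} gives infinitely many admissible companions. To a plat front of $C$, Definition~\ref{def:double} associates an oriented Legendrian knot $\La(C)$, which is smoothly a twisted Whitehead double of $C$. The plat also determines a nonzero integer $d=\pm2\rot(C)$.

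\begin{thm}\label{thm:main}
Let $C$ be an admissible companion and $\La=\La(C)$. Then $\La$ and $-\La$ are smoothly isotopic as oriented knots, and both have $\tb=1$ and $\rot=0$. The system
\begin{equation}\label{eq:system}
a+c+abc=0,\qquad (1+ab)(1+bc)=t,\qquad |a|=|c|=d,\quad |b|=-d,
\end{equation}
has a solution in $\LCH(\La)$ and has no solution in $\LCH(-\La)$. There is no homomorphism of graded $\F_2[t^{\pm1}]$-algebras between $\LCH(\La)$ and $\LCH(-\La)$, in either direction.
\end{thm}

This answers the question above in the negative.

\begin{cor}\label{cor:dga}
For every admissible companion $C$, the DGAs of $\La(C)$ and $-\La(C)$ over $\Z[t^{\pm1}]$ are not stable tame isomorphic. In particular, infinitely many knot types contain a Legendrian knot that has the same classical invariants as its reverse and is distinguished from it by the DGA.
\end{cor}

Since Theorem~\ref{thm:main} excludes homomorphisms and not only isomorphisms, it obstructs more than Legendrian isotopy.

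\begin{cor}\label{cor:concordance}
For every admissible companion $C$, there is no oriented exact Lagrangian concordance from $\La(C)$ to $-\La(C)$, or from $-\La(C)$ to $\La(C)$.
\end{cor}

\noindent{\bf Organization.}
Section~\ref{sec:doubles} defines the knots $\La(C)$ and finds their classical invariants. Section~\ref{sec:dga} computes their DGAs and solves \eqref{eq:system} in homology. Section~\ref{sec:toeplitz} introduces the Toeplitz algebra and studies \eqref{eq:system} there. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the corollaries in Section~\ref{sec:cor}.

\section{Legendrian Plats and Whitehead Doubles}\label{sec:doubles}

All of our fronts are plats, so they can be specified by words. We fix conventions and then define the doubles.

\subsection{Plat fronts}\label{ssec:plats}
A \emph{plat} on $2n$ strands begins with $n$ left cusps at a common $x$-coordinate, continues with a sequence of crossings, and ends with $n$ right cusps at a common $x$-coordinate. In each vertical slice we number the positions $1,\dots,2n$ from top to bottom. The $i$-th cusp at either end joins positions $2i-1$ and $2i$. We write $\sigma_k$ for a crossing between positions $k$ and $k+1$, and read words from left to right. Every Legendrian knot is Legendrian isotopic to one whose front is a plat.

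A \emph{strand} runs from a left cusp to a right cusp, passing straight through crossings. A \emph{Maslov potential} assigns an integer to each strand so that, at each cusp, the upper strand has value one greater than the lower strand. For a knot, it exists exactly when the rotation number vanishes. The degree of a crossing $\sigma_k$ is the potential in position $k$ minus the potential in position $k+1$, both taken just to its left. A crossing is positive if and only if its degree is even.

Let $C$ be any knot in plat position. We can always choose a function $\mu$ on its strands that obeys the rule above at every cusp except the first left cusp. Write $\mu_i$ for its value in position $i$ of the slice under consideration. Using the leftmost slice, set
\begin{equation}\label{eq:d}
d=\mu_1-\mu_2-1.
\end{equation}
Up to sign, $d$ is the number of downward cusps minus the number of upward cusps, so $d=\pm2\rot(C)$.

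\subsection{The doubles $\La(C)$}\label{ssec:double}
Consider the words
\[
\omega=\sigma_2^3\sigma_1^2\sigma_2,\qquad
\Sigma_k=\sigma_{2k}\sigma_{2k-1}\sigma_{2k+1}\sigma_{2k}.
\]

\begin{definition}\label{def:double}
Let the knot $C$ be the plat on $2n$ strands with word $\sigma_{k_1}\cdots\sigma_{k_m}$. Then $\La(C)$ is the plat on $4n$ strands with word
\[
\omega\cdot(\sigma_6\sigma_{10}\cdots\sigma_{4n-2})\cdot\Sigma_{k_1}\cdots\Sigma_{k_m}\cdot(\sigma_2\sigma_6\cdots\sigma_{4n-2}).
\]
We orient $\La(C)$ so that it runs downward through its second left cusp, and put the base point at that cusp.
\end{definition}

If $\omega$ were replaced by $\sigma_2$, this plat would consist of two copies of $C$, one slightly above the other. Each cusp of $C$ gives two cusps and one crossing, and each crossing $\sigma_k$ gives $\Sigma_k$. In a slice immediately before or after one of the words $\Sigma_k$, we call the pair of positions $(2i-1,2i)$ the \emph{$i$-th band}. It holds the upper and lower copies of the strand of $C$ in position $i$.

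The permutation of $\omega$ is trivial. Thus $\La(C)$ is obtained by cutting $C$ open at its first left cusp, taking two copies of the resulting arc, and joining the upper copy to the lower copy at each end. In particular, $\La(C)$ is a knot.

Give the upper copy of each strand the potential $\mu+1$ and the lower copy the potential $\mu$. The four strands that enter $\omega$ then have potentials $\mu_1+1,\mu_1,\mu_2+1,\mu_2$, so this is a Maslov potential on all of $\La(C)$. Label the crossings of $\omega$, in order, by $a,b,c,e,f,g$. Their degrees are
\begin{equation}\label{eq:degrees}
|a|=|c|=d,\qquad |b|=|g|=-d,\qquad |e|=d+1,\qquad |f|=-d-1.
\end{equation}
The $2n-1$ crossings that come from the other cusps of $C$ have degree $0$.

\subsection{Classical invariants}

\begin{prop}\label{prop:classical}
The knot $\La(C)$ has $\rot=0$ and $\tb=1$. It is smoothly a twisted Whitehead double of $C$, and it is smoothly isotopic to $-\La(C)$ as an oriented knot.
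\end{prop}

\begin{proof}
The rotation number vanishes because there is a Maslov potential. Since $d$ is even, $\omega$ has writhe $4-2=2$ by \eqref{eq:degrees}. Each $\Sigma_k$ has writhe $0$, because the two strands of a band have opposite orientations. There are $2n$ right cusps, so $\tb=2+(2n-1)-2n=1$.

To identify the smooth type, regard $\omega$ as a braid on the first three strands. The full twist $\Delta^2=\sigma_1^2\cdot\sigma_2\sigma_1^2\sigma_2$ is central in the $3$-strand braid group, so
\[
\omega=\sigma_2^2\cdot\sigma_2\sigma_1^2\sigma_2=\Delta^2\,\sigma_2^2\,\sigma_1^{-2}.
\]
The factor $\Delta^2$ is absorbed by the left cusps. Indeed, $\sigma_1^2$ only twists the first cusp, and $\sigma_2\sigma_1^2\sigma_2$ leads the third strand once around the two strands of that cusp, which can be retracted through this loop. What remains is a clasp $\sigma_2^2$ between the two ends of the doubled arc, followed by a full twist $\sigma_1^{-2}$ in one band. This is a twisted Whitehead double of $C$.

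Such a knot is invertible, for the following standard reason. In a tubular neighborhood $S^1\times D^2$ of $C$, place the two parallel strands at antipodal points of each disk. Place the two hooks of the clasp in perpendicular planes through the core, each hook symmetric about the core. Rotating $D^2$ through angles from $0$ to $\pi$ is then an isotopy from the knot to itself. It exchanges the two parallel strands, and so it reverses the orientation.
\end{proof}

\section{The Legendrian Contact DGA of the Double}\label{sec:dga}

We describe the DGA of a plat by a matrix recursion and apply it to each piece of $\La(C)$. From here on, all computations are in characteristic $2$.

\subsection{The DGA of a plat}\label{ssec:recursion}
We use the front description of the DGA from \cite[Section 2]{Ng}, with powers of $t$ recorded by a base point as in \cite[Section 3]{EN}. The algebra $\A_\La$ is freely generated over $\F_2[t^{\pm1}]$ by the crossings and the right cusps, and right cusps have degree $1$. For a plat, the differential of a generator counts embedded disks that begin at a left cusp, end at that generator, and otherwise have only convex corners, in top or bottom quadrants of crossings. A disk contributes the product of these corners, read counterclockwise. The differential of a right cusp has the extra term $1$.

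Following Sivek \cite{Si1}, we cut the disks along a vertical slice. For $i<j$, let $x_{ij}\in\A_\La$ be the sum of the words of the left half-disks that meet the slice in the interval between positions $i$ and $j$. These elements form a strictly upper triangular matrix $X$, and $|x_{ij}|$ is the potential in position $i$, minus the potential in position $j$, minus $1$. The DGA is then determined by three rules.

\smallskip
\noindent{\bf Left cusps.} In the leftmost slice, the only nonzero entries are $x_{2i-1,2i}$. This entry is $1$ unless the cusp carries the base point. In that case it is $t$ if the knot runs downward through the cusp, and $t^{-1}$ if it runs upward.

\smallskip
\noindent{\bf Crossings.} Let $\alpha$ be a crossing $\sigma_k$, with matrices $X$ to its left and $X'$ to its right. Then $\dd\alpha=x_{k,k+1}$ and $x'_{k,k+1}=0$. For $i<k$ and $j>k+1$,
\begin{equation}\label{eq:recursion}
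\begin{aligned}
x'_{ik}&=x_{i,k+1}+x_{ik}\,\alpha, &\qquad x'_{i,k+1}&=x_{ik},\\
x'_{k+1,j}&=x_{kj}+\alpha\, x_{k+1,j}, &\qquad x'_{kj}&=x_{k+1,j}.
\end{aligned}
\end{equation}
The other entries do not change.

\smallskip
\noindent{\bf Right cusps.} The $i$-th right cusp has differential $1+x_{2i-1,2i}$, computed in the rightmost slice.

\smallskip
In particular, $\A_{-\La}$ is obtained from $\A_\La$ by substituting $t^{-1}$ for $t$. Setting $t=1$ in these rules gives Chekanov's DGA, for any rotation number.

It is convenient to express \eqref{eq:recursion} through the path matrices of K\'alm\'an \cite{Ka}, in the form used for satellites by Casals and Ng \cite[Section 5]{CN}. Let $P_k(\alpha)$ be the identity matrix with the block $\left(\begin{smallmatrix}0&1\\1&\alpha\end{smallmatrix}\right)$ inserted in rows and columns $k,k+1$. The inverse of this block is $\left(\begin{smallmatrix}\alpha&1\\1&0\end{smallmatrix}\right)$. With $P=P_k(\alpha)$, the crossing rule reads
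\begin{equation}\label{eq:gauge}
X'=PXP^{-1}+(\dd P)P^{-1}.
\end{equation}
The second term cancels the entry $x_{k,k+1}$ that conjugation moves below the diagonal.

\begin{lemma}[cf.\ \cite{Si1}]\label{lem:flat}
In every slice, $\dd X=X^2$. In particular, each $x_{i,i+1}$ is a cycle.
\end{lemma}

\begin{proof}
The identity says that the operator $\dd+X$ on column vectors squares to zero. This holds in the leftmost slice, and \eqref{eq:gauge} says that $\dd+X'=P(\dd+X)P^{-1}$.
\end{proof}

\begin{ex}\label{ex:companions}
For odd $\ell\geq3$, let $C_\ell$ be the plat on four strands with word $\sigma_2^2\sigma_1^\ell\sigma_2$. This is a twist knot of determinant $2\ell-3$, and $C_3$ is the left-handed trefoil with $\tb=-6$. In the leftmost slice we may take $\mu=(1,2,1,0)$, so $d=-2$.

Set $t=1$, and let $\e$ send the first five crossings to $1$ and all other generators to $0$. After $\sigma_2^2$, the only nonzero entries of $\e(X)$ are $\e(x_{13})=\e(x_{24})=1$. The entry $\e(x_{12})$ stays zero along $\sigma_1^\ell$. The matrix $\e(X)$ is the same after $\sigma_1^\ell$ as before it, because $P_1(1)^3=P_1(0)^2=1$. Hence $\e(x_{23})=0$ just before the last crossing, and $\e(x_{12})=\e(x_{34})=1$ just after it. So $\e\circ\dd=0$, and $C_\ell$ is admissible.\hfill$\Box$
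\end{ex}

\subsection{Doubled crossings and cusps}\label{ssec:blocks}
Now let $\La=\La(C)$. In a slice that is divided into bands, we split $X$ into $2\times2$ blocks $\bX_{ij}$, $1\leq i\leq j\leq 2n$. The diagonal blocks are
\[
\bX_{ii}=\begin{pmatrix}0&\delta_i\\0&0\end{pmatrix},\qquad \delta_i=x_{2i-1,2i}.
\]
We call $\delta_i$ the \emph{band element}. It is a cycle by Lemma~\ref{lem:flat}.

\begin{lemma}\label{lem:crossing}
Label the crossings of a word $\Sigma_k$, in order, by $m_{21},m_{11},m_{22},m_{12}$, and let $M=(m_{rs})$. Let $X$ and $X'$ be the matrices to the left and right of $\Sigma_k$. Then $|m_{rs}|=\mu_k-\mu_{k+1}+s-r$, and
\begin{equation}\label{eq:dM}
\dd M=\bX_{k,k+1}+\bX_{kk}M+M\bX_{k+1,k+1}.
\end{equation}
Moreover, $\delta'_k=\delta_{k+1}$, $\delta'_{k+1}=\delta_k$ and $\bX'_{k,k+1}=0$. The remaining blocks obey \eqref{eq:recursion}, with $\bX$ in place of $x$ and $M$ in place of $\alpha$.
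\end{lemma}

\begin{proof}
The degrees follow from the potential, since $m_{rs}$ is the crossing of the $r$-th strand of band $k$ with the $s$-th strand of band $k+1$. Renumber the four positions involved as $1,\dots,4$, and write $\delta=\delta_k$, $\gamma=\delta_{k+1}$ and $\bX_{k,k+1}=(N_{rs})$. The crossing rule gives:
\[
\begin{array}{l|cccccc}
 & x_{12}&x_{13}&x_{14}&x_{23}&x_{24}&x_{34}\\ \hline
\text{start}&\delta&N_{11}&N_{12}&N_{21}&N_{22}&\gamma\\
\text{after }m_{21}&N_{11}+\delta m_{21}&\delta&N_{12}&0&\gamma&N_{22}+m_{21}\gamma\\
\text{after }m_{11},m_{22}&0&\gamma&0&N_{12}+m_{11}\gamma+\delta m_{22}&\delta&0\\
\text{after }m_{12}&\gamma&0&0&0&0&\delta
\end{array}
\]
Thus $\dd m_{21}=N_{21}$, $\dd m_{11}=N_{11}+\delta m_{21}$, $\dd m_{22}=N_{22}+m_{21}\gamma$ and $\dd m_{12}=N_{12}+m_{11}\gamma+\delta m_{22}$. These are the four entries of \eqref{eq:dM}. For the last assertion, note that
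\[
P_2(m_{12})P_3(m_{22})P_1(m_{11})P_2(m_{21})=\begin{pmatrix}0&I\\I&M\end{pmatrix},
\qquad
\begin{pmatrix}0&I\\I&M\end{pmatrix}^{-1}=\begin{pmatrix}M&I\\I&0\end{pmatrix}.
\]
The blocks to the right of these four positions are multiplied on the left by the first matrix, and the blocks above them are multiplied on the right by its inverse.
\end{proof}

Next we treat the doubled cusps, again renumbering the four positions involved as $1,\dots,4$. At a doubled left cusp other than the first, with crossing $h$, the matrix just after $h$ has
\begin{equation}\label{eq:leftcusp}
x_{12}=x_{34}=h,\qquad x_{13}=x_{24}=1,\qquad x_{14}=x_{23}=0.
\end{equation}
At a doubled right cusp, with crossing $h$ and cusps $r,r'$, the matrix just before $h$ gives
\begin{equation}\label{eq:rightcusp}
\dd h=x_{23},\qquad \dd r=1+x_{13}+x_{12}h,\qquad \dd r'=1+x_{24}+hx_{34}.
\end{equation}
By Lemma~\ref{lem:flat}, $\dd x_{14}=x_{12}x_{24}+x_{13}x_{34}$, and $x_{12},x_{34}$ are cycles. Therefore
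\begin{equation}\label{eq:homologous}
\dd(x_{14}+r\,x_{34}+x_{12}\,r')=x_{12}+x_{34}.
\end{equation}

\subsection{The clasp}\label{ssec:clasp}
It remains to compute along $\omega$. Put
\[
u=1+ab,\qquad v=1+ba,\qquad \kappa=a+cv,\qquad \eta=a+uc=a+c+abc.
\]
Starting from $x_{12}=1$ and $x_{34}=t$, the crossing rule gives:
\begin{equation}\label{eq:table}
\begin{array}{l|cccccc}
 & x_{12}&x_{13}&x_{14}&x_{23}&x_{24}&x_{34}\\ \hline
\text{after }a&a&1&0&0&t&ta\\
\text{after }b&u&a&0&0&ta&tv\\
\text{after }c&\eta&u&0&0&tv&t\kappa\\
\text{after }e&0&0&tv&u&tev&t\kappa\\
\text{after }f&0&u&tev&fu&t(1+fe)v&t\kappa\\
\text{after }g&u&0&tev&0&t\kappa&t\big((1+fe)v+g\kappa\big)
\end{array}
\end{equation}
Hence $a,b,c,f$ are cycles, $\dd e=\eta$, and $\dd g=fu$.

\begin{prop}\label{prop:solution}
The homology classes of $a,b,c$ solve \eqref{eq:system} in $\LCH(\La(C))$.
\end{prop}

\begin{proof}
The degrees are given by \eqref{eq:degrees}, and the first equation holds because $\dd e=\eta$.

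By Lemma~\ref{lem:crossing}, the band element is constant along each strand of $C$. The two bands at a left cusp other than the first have equal band elements, by \eqref{eq:leftcusp}. The two bands at a right cusp have homologous band elements, by \eqref{eq:homologous}. The complement of the first left cusp in $C$ is connected, so the band elements at its two ends are homologous. By the last row of \eqref{eq:table}, this means
\begin{equation}\label{eq:transport}
[u]=t\,[(1+fe)v+g\kappa].
\end{equation}

We multiply on the right by the cycle $1+bc$. Expanding the products shows that
\begin{equation}\label{eq:identities}
u(1+cb)=1+\eta b,\qquad v(1+bc)=1+b\eta,\qquad \kappa(1+bc)=(1+cb)\eta.
\end{equation}
It follows that
\[
\big((1+fe)v+g\kappa\big)(1+bc)=1+b\eta+fe+feb\eta+g(1+cb)\eta.
\]
On the other hand,
\[
\dd(be)=b\eta,\qquad
\dd\big(g(1+cb)e\big)=fe+f\eta be+g(1+cb)\eta,\qquad
\dd(febe)=f\eta be+feb\eta.
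\]
So the product above equals $1$ plus the sum of these three boundaries. Now \eqref{eq:transport} gives $[u][1+bc]=t$.
\end{proof}

\section{A Graded Toeplitz Algebra}\label{sec:toeplitz}

In this section we build the target of our representations, and we find the values of $t$ for which \eqref{eq:system} can have a solution there. Fix an integer $d\neq0$.

\subsection{The algebra and its symbol map}
Let $\K=\F_2(\theta)$ be the field of rational functions in one variable, and put $q=\theta^d$. Note that $q$ is not a root of unity. Grade $\K[s^{\pm1}]$ by $|s|=1$. We consider matrices over $\K[s^{\pm1}]$ with rows and columns indexed by $0,1,2,\dots$, and with finitely many nonzero entries in each row and column. Such a matrix has degree $m$ if all of its entries do.

Let $U$ have entries $U_{i,i+1}=1$ and all other entries $0$. Let $S$ be its transpose, and set
\[
V=\operatorname{diag}(s,\theta^{-1}s,\theta^{-2}s,\dots),\qquad W=V^d.
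\]
Then $|U|=|S|=0$ and $|W|=d$, and
\begin{equation}\label{eq:relations}
US=1,\qquad WU=q\,UW.
\end{equation}
The product $SU$ differs from $1$ only in the upper left entry. Let $\mathcal{F}$ be the set of matrices with finitely many nonzero entries.

\begin{definition}
The algebra $\T$ is the graded $\K$-algebra of matrices generated by $\mathcal{F}$, $U$, $S$ and $W^{\pm1}$.
\end{definition}

The set $\mathcal{F}$ is a graded two-sided ideal of $\T$. To describe the quotient, consider the quantum torus
\[
Q=\K\langle z^{\pm1},w^{\pm1}\rangle/(wz-qzw),\qquad |z|=0,\quad |w|=d.
\]
Since $d\neq0$, its nonzero graded pieces are $Q_{md}=\K[z^{\pm1}]\,w^m$ for $m\in\Z$.

\begin{lemma}\label{lem:symbol}
The assignment $z\mapsto U$, $w\mapsto W$ defines a graded isomorphism $Q\cong\T/\mathcal{F}$.
\end{lemma}

\begin{proof}
Modulo $\mathcal{F}$, the matrices $U$ and $S$ are mutually inverse. So \eqref{eq:relations} shows that the map is well defined, graded and surjective. A nonzero homogeneous element $\sum_j\gamma_jz^jw^m$ is sent to the class of a matrix with infinitely many nonzero entries on the $j$-th diagonal whenever $\gamma_j\neq0$. Hence the map is injective.
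\end{proof}

We write $\bar y\in Q$ for the image of $y\in\T$, and call it the \emph{symbol} of $y$.

\subsection{The index obstruction}
The next lemma is the algebraic form of the classical fact that a surjective Fredholm Toeplitz operator has nonnegative index.

\begin{lemma}\label{lem:index}
Suppose that $y,y'\in\T$ have degree $0$ and $yy'=1$. Then $\bar y=\gamma z^j$ for some $\gamma\in\K^\times$ and some $j\geq0$.
\end{lemma}

\begin{proof}
The symbol $\bar y$ is a unit of $Q_0=\K[z^{\pm1}]$, so $\bar y=\gamma z^j$ with $j\in\Z$. Suppose that $j=-m<0$. For large $N$, the matrix $y$ agrees with $\gamma S^m$ outside its upper left $N\times N$ corner. The first $N+m$ rows of $y$ are then supported in the first $N$ columns. Their entries lie in $\K$, so they are linearly dependent over $\K$. This contradicts $yy'=1$.
\end{proof}

\begin{prop}\label{prop:obstruction}
Let $\la\in\K^\times$. Suppose that $a,b,c\in\T$ have degrees $d,-d,d$ and satisfy
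\[
a+c+abc=0,\qquad (1+ab)(1+bc)=\la.
\]
Then $\la=q^j$ for some $j\geq0$.
\end{prop}

\begin{proof}
Put $u=1+ab$ and $v=1+ba$. The identities \eqref{eq:identities} hold in any ring of characteristic $2$, and here $\eta=0$. Thus $u(1+cb)=1$ and $v(1+bc)=1$. By Lemma~\ref{lem:index}, $\bar u=\gamma z^j$ with $j\geq0$. Comparing $u(1+bc)=\la$ with $v(1+bc)=1$ in the commutative ring $Q_0$ gives $\bar u=\la\bar v$.

If $\bar a=0$, then $\bar u=\bar v=1$, and $\la=1=q^0$. Suppose that $\bar a\neq0$. The identity $av=ua$ gives
\[
\bar a\,\bar u=\la\,\bar a\,\bar v=\la\,\bar u\,\bar a.
\]
But $\bar a$ lies in $Q_d=\K[z^{\pm1}]\,w$ and $\bar u=\gamma z^j$, so also $\bar a\,\bar u=q^j\,\bar u\,\bar a$. As $\bar u$ is a unit, $\bar u\,\bar a\neq0$, and therefore $\la=q^j$.
\end{proof}

\section{Proof of Irreversibility}\label{sec:proof}

Throughout this section, $C$ is an admissible companion, $\La=\La(C)$, and $\T$ is built from the integer $d$ in \eqref{eq:d}.

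\subsection{The argument}
For an oriented Legendrian knot $K$ with $\rot(K)=0$, define
\[
E(K)=\{\la\in\K^\times : \text{some graded ring homomorphism }\LCH(K)\to\T\text{ sends }t\text{ to }\la\}.
\]
Reversing $K$ inverts every element of $E(K)$. The proof of Theorem~\ref{thm:main} has three steps.
\begin{itemize}
\item[(i)] The set $E(\La)$ is contained in $\{1,q,q^2,\dots\}$. This is the combination of Propositions~\ref{prop:solution} and~\ref{prop:obstruction}.
\item[(ii)] Each of these values occurs. This is Proposition~\ref{prop:representation} below, and it is where the augmentation of $C$ is used.
\item[(iii)] The set $\{1,q,q^2,\dots\}$ is not preserved by inversion.
\end{itemize}

The idea behind (ii) is to send every band element to $U^j$. A band then carries a two-term complex with differential $U^j$, which splits as the sum of a contractible complex and the kernel of $U^j$. On the kernel we use the augmentation of $C$. On the contractible part, each equation is solved by a contracting homotopy.

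\subsection{Representations of the double}

\begin{prop}\label{prop:representation}
For each $j\geq0$ there is a graded ring homomorphism $\rho:\A_\La\to\T$ with $\rho(t)=q^j$ and $\rho\circ\dd=0$.
\end{prop}

\begin{proof}
Put $\la=q^j$ and $p=1+S^jU^j$. The matrix $p$ is diagonal, with $j$ entries equal to $1$ followed by zeros. It satisfies $U^jp=0$ and $pS^j=0$. For each $m\in\Z$, the matrix $pV^m$ lies in $\mathcal{F}$ and has degree $m$. Define $2\times2$ matrices over $\T$ by
\[
D=\begin{pmatrix}0&U^j\\0&0\end{pmatrix},\qquad
H=\begin{pmatrix}0&0\\S^j&0\end{pmatrix},\qquad
\Pi_m=\begin{pmatrix}0&0\\0&pV^m\end{pmatrix}.
\]
Then $\Pi_m\Pi_{m'}=\Pi_{m+m'}$ and $DH+HD=I+\Pi_0$. Let
\[
J=\{Z : \Pi_0Z=Z\Pi_0=0\}.
\]
This set is closed under sums and products, and it contains $D$, $H$ and $I+\Pi_0$. Also $\Pi_mJ=J\Pi_m=0$ for all $m$. We will use the following observation twice:
\begin{equation}\label{eq:homotopy}
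\text{if } Z\in J \text{ and } DZ=ZD,\quad\text{then}\quad D(HZ)+(HZ)D=(DH+HD)Z=Z.
\end{equation}

Let $\e$ be an ungraded augmentation of $C$. In a slice of $C$, let $\xi_{il}\in\F_2$ be the image under $\e$ of the half-disk element $x_{il}$ of $C$. We set $\rho(t)=\la$ and define $\rho$ on the generators from left to right, so that $\rho\circ\dd=0$ on each. In every slice of $\La$ that corresponds to a slice of $C$, we maintain the condition
\begin{equation}\label{eq:induction}
\rho(\bX_{ii})=D,\qquad \rho(\bX_{il})\in\xi_{il}\,\Pi_{\mu_i-\mu_l-1}+J\quad\text{for } i<l.
\end{equation}
Once $\rho\circ\dd$ vanishes on the generators to the left of a slice, Lemma~\ref{lem:flat} gives $\rho(X)^2=0$ in that slice. Under \eqref{eq:induction}, the $(i,i+1)$ block of this equation says that $\rho(\bX_{i,i+1})$ commutes with $D$.

\smallskip
\emph{The clasp.} Define
\[
\rho(a)=\la^{-1}W,\qquad \rho(b)=\la W^{-1}(1+U^j),\qquad \rho(c)=\la^{-1}S^jW,\qquad \rho(e)=\rho(f)=\rho(g)=0.
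\]
These values have the degrees \eqref{eq:degrees}. Using \eqref{eq:relations}, we find
\[
\rho(u)=U^j,\qquad \rho(v)=W^{-1}U^jW=\la^{-1}U^j,\qquad \rho(\kappa)=\la^{-1}(1+S^jU^j)W=\la^{-1}pW.
\]
Moreover $\rho(\dd e)=\la^{-1}(W+U^jS^jW)=0$, and $\rho(\dd g)=\rho(fu)=0$. The last row of \eqref{eq:table} now gives $\rho(\bX_{11})=\rho(\bX_{22})=D$ and $\rho(\bX_{12})=\Pi_d$. This agrees with \eqref{eq:induction}, because $\xi_{12}=1$ and $\mu_1-\mu_2-1=d$.

\smallskip
\emph{The other left cusps.} Send the crossing $h$ of each remaining doubled left cusp to $U^j$. It is a cycle of degree $0$. By \eqref{eq:leftcusp}, the two diagonal blocks become $D$, and the block between them becomes $I=\Pi_0+(I+\Pi_0)\in\Pi_0+J$. Blocks between different cusps vanish. So \eqref{eq:induction} holds in the slice corresponding to the leftmost slice of $C$.

\smallskip
\emph{The crossings.} Let $\alpha$ be a crossing $\sigma_k$ of $C$, and suppose that \eqref{eq:induction} holds to its left. Put $N=\rho(\bX_{k,k+1})$. Since $\xi_{k,k+1}=\e(\dd\alpha)=0$, we have $N\in J$. For the matrix $M$ of Lemma~\ref{lem:crossing}, define
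\[
\rho(M)=\e(\alpha)\,\Pi_{\mu_k-\mu_{k+1}}+HN.
\]
This respects degrees. Indeed, the first row of $\rho(M)$ is zero, and the $(2,r)$ entry of $HN$ is $S^jN_{1r}$, which has degree $\mu_k-\mu_{k+1}+r-2=|m_{2r}|$. By \eqref{eq:homotopy} and $D\Pi_m=\Pi_mD=0$, we have $D\rho(M)+\rho(M)D=N$. So $\rho(\dd M)=0$ by \eqref{eq:dM}.

To the right of $\Sigma_k$, the diagonal blocks are still sent to $D$ and the $(k,k+1)$ block is zero. For $i<k$,
\[
\rho(\bX'_{ik})=\rho(\bX_{i,k+1})+\rho(\bX_{ik})\rho(M)\in\big(\xi_{i,k+1}+\xi_{ik}\,\e(\alpha)\big)\,\Pi_{\mu_i-\mu_{k+1}-1}+J,
\]
and for $l>k+1$,
\[
\rho(\bX'_{k+1,l})=\rho(\bX_{kl})+\rho(M)\rho(\bX_{k+1,l})\in\big(\xi_{kl}+\e(\alpha)\,\xi_{k+1,l}\big)\,\Pi_{\mu_k-\mu_l-1}+J.
\]
The other blocks are moved or unchanged, exactly as the $\xi_{il}$ are. The $\xi_{il}$ obey \eqref{eq:recursion}, and the crossing exchanges $\mu_k$ and $\mu_{k+1}$. Hence \eqref{eq:induction} holds to the right of $\alpha$.

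\smallskip
\emph{The right cusps.} At the $i$-th right cusp of $C$ we have $\xi_{2i-1,2i}=1$ and $\mu_{2i-1}-\mu_{2i}=1$. Thus $N=\rho(\bX_{2i-1,2i})$ lies in $\Pi_0+J$. So $N+I$ lies in $J$, and it commutes with $D$. Put $G=H(N+I)$. By \eqref{eq:homotopy},
\[
N+I=DG+GD=\begin{pmatrix}U^jG_{21}&*\\0&G_{21}U^j\end{pmatrix}.
\]
Send the crossing $h$ of this doubled cusp to $G_{21}=S^j(N_{11}+1)$, which has degree $0$, and send the cusps $r,r'$ to $0$. The three specified entries in the last display say that $\rho$ annihilates the three differentials in \eqref{eq:rightcusp}.

We have now defined $\rho$ on all generators, with $\rho\circ\dd=0$ on each. By the Leibniz rule, $\rho\circ\dd=0$ on $\A_\La$.
\end{proof}

\subsection{Conclusion of the proof}
Each map $\rho$ in Proposition~\ref{prop:representation} induces a graded homomorphism $\LCH(\La)\to\T$. Together with step (i), this gives
\begin{equation}\label{eq:spectrum}
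E(\La)=\{q^j : j\geq0\},\qquad E(-\La)=\{q^{j} : j\leq0\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statements on classical invariants are Proposition~\ref{prop:classical}, and Proposition~\ref{prop:solution} solves \eqref{eq:system} in $\LCH(\La)$.

By \eqref{eq:spectrum}, there is a graded homomorphism $\LCH(-\La)\to\T$ that sends $t$ to $q^{-1}$. If \eqref{eq:system} had a solution in $\LCH(-\La)$, Proposition~\ref{prop:obstruction} applied to its image would give $q^{-1}=q^j$ with $j\geq0$. This is impossible, because $q$ is not a root of unity.

Finally, a homomorphism $\LCH(K)\to\LCH(K')$ of graded $\F_2[t^{\pm1}]$-algebras forces $E(K')\subseteq E(K)$. Neither of the two sets in \eqref{eq:spectrum} contains the other.
\end{proof}

\section{Proof of Corollaries and Concluding Remarks}\label{sec:cor}

\subsection{Integer coefficients and concordances}
Recall from \cite{ENS} that the DGA over $\Z[t^{\pm1}]$ is an invariant of oriented Legendrian isotopy, up to stable tame isomorphism of $\Z[t^{\pm1}]$-algebras. Its reduction modulo $2$ is $\A_\La$.

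\begin{proof}[Proof of Corollary~\ref{cor:dga}]
A stable tame isomorphism over $\Z[t^{\pm1}]$ reduces to one over $\F_2[t^{\pm1}]$. The latter induces an isomorphism $\LCH(\La(C))\cong\LCH(-\La(C))$ of graded $\F_2[t^{\pm1}]$-algebras, which Theorem~\ref{thm:main} excludes.

For the second statement, take the companions $C_\ell$ of Example~\ref{ex:companions}. They are nontrivial and have distinct determinants. By uniqueness of the torus decomposition, a Whitehead double of a nontrivial knot determines the exterior of its companion. So the knots $\La(C_\ell)$ have pairwise distinct smooth types.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:concordance}]
Ekholm, Honda and K\'alm\'an \cite{EHK} showed that an exact Lagrangian cobordism $L$ from $\La_-$ to $\La_+$ induces a map from the DGA of $\La_+$ to the DGA of $\La_-$. This map is linear over $\F_2[H_1(L)]$ and preserves degrees modulo the Maslov number of $L$.

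Suppose that $L$ is an oriented concordance between knots of rotation number $0$. Then $H_1(L)\cong\Z$ is generated by $[\La_+]=[\La_-]$, and $L$ has Maslov number $0$. So $L$ induces a homomorphism $\LCH(\La_+)\to\LCH(\La_-)$ of graded $\F_2[t^{\pm1}]$-algebras. By Theorem~\ref{thm:main}, the ends of $L$ cannot be $\La(C)$ and $-\La(C)$, in either order.
\end{proof}

\subsection{Concluding remarks}

\begin{remark}
One-sided inverses are essential to the argument. Suppose that $a,b,c$ solve \eqref{eq:system} in a graded $\F_2[t^{\pm1}]$-algebra in which $u=1+ab$ has a two-sided inverse. Then $v=1+ba$ is also invertible, and the system reduces to $c=u^{-1}a$ and $u=tv$. Replacing $b$ by $bu^{-1}$ replaces $u$ and $v$ by their inverses. So $(a,bu^{-1},ua)$ solves the system with $t^{-1}$ in place of $t$. In particular, \eqref{eq:system} cannot detect the orientation in any algebra whose degree $0$ part is commutative or finite-dimensional over a field.\hfill$\Box$
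\end{remark}

\begin{remark}
The two hypotheses on the companion play separate roles. The augmentation makes it possible to give the band element a nonzero index. The condition $\rot(C)\neq0$ makes the grading distinguish $w$ from $w^{-1}$ in the symbol algebra. Thus the proof uses the $\Z$-grading, and we make no claim about the DGA with its grading reduced modulo $2$. The proof makes no use of the signs in the differential over $\Z[t^{\pm1}]$.\hfill$\Box$
\end{remark}

\end{document}
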